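\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tr}{\mathsf{t}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\qq}{[\![q]\!]}

\begin{document}
\title[Quantum cohomology of quiver flag varieties]{Transfer matrices and the equivariant quantum cohomology of quiver flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorbounov and Korff identified the equivariant quantum cohomology of the Grassmannian with the algebra generated by the transfer matrices of a five-vertex model, and expressed the Schubert classes through determinants in these matrices. The Grassmannian parametrises framed representations of the quiver with one vertex. We extend the identification to the framed moduli spaces of all quivers without oriented cycles, the quiver flag varieties. Our transfer matrices are built from classical Hecke correspondences. In the Fano range we show that the determinant formula holds without quantum corrections, for all dimension vectors and framings, if and only if the quiver is of type ADE, and we give the corrections for all other quivers. For ADE quivers with any orientation we obtain in this range a quantum Chevalley rule as a sum over the positive roots and, at minuscule vertices, a quantum Pieri rule as a twisted trace over the fundamental representation.
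\end{abstract}

\maketitle

\section{Introduction}

Since the work of Givental and Kim \cite{GiK} it has been understood that quantum multiplication on a flag variety is governed by an integrable system. Two constructions make the commuting operators of such systems explicit, and the present article lies between them.\smallskip

The first construction uses lattice models. Gorbounov and Korff \cite{GK} proved that the transfer matrices of two five-vertex models generate the equivariant quantum cohomology of the Grassmannian. Their theorem has been lifted to quantum K-theory \cite{GK17,GKM}, and their Yang-Baxter algebra has been described as a convolution algebra \cite{GKS} and in terms of a Clifford algebra \cite{KV}. Guo \cite{Guo} has related a coloured model to the partial flag varieties. All of these varieties are homogeneous.\smallskip

The second construction starts from a quiver. Maulik and Okounkov \cite{MO} expressed quantum multiplication by divisors on a Nakajima variety as a sum over roots, and Cao, Okounkov, Zhou and Zhou \cite{COZZ} have extended this to symmetric quivers with potential. A quiver without oriented cycles is symmetric only if it has no arrows, in which case its framed moduli spaces are products of Grassmannians.\smallskip

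In this article we take an \emph{arbitrary} quiver without oriented cycles. Its framed moduli spaces, the \emph{quiver flag varieties} \cite{Reineke,Craw}, include all partial flag varieties of type $A$, but in general they are not homogeneous. Our first result extends the main theorem of \cite{GK} to all of them. We construct commuting transfer matrices out of classical correspondences and prove that they generate the equivariant quantum cohomology.

The second result concerns the determinants which represent the classical basis. For Grassmannians and partial flag varieties it is known that these need no quantum corrections \cite{Bertram,FGP,CF}. We find the exact extent of this phenomenon: in the Fano range it characterises the Dynkin quivers. For these quivers we also derive closed Chevalley and Pieri rules.\smallskip

The closest earlier work on these varieties is that of Gu and Kalashnikov \cite{GuK}. They gave a presentation of the non-equivariant quantum cohomology in the Fano case, together with a recursive rim-hook algorithm. The relations are also familiar from gauge theory \cite{BPZ}, so the presentation in itself is not the new point. To our knowledge the transfer matrices, the characterisation of Dynkin quivers and the two closed rules are new in this generality. Our correspondences are those through which the cohomological Hall algebra acts \cite{KS,Franzen}, and the shape of the transfer matrices was suggested by the kernel-span method of \cite{BKT}. Beyond the standard formalism, the only input from Gromov-Witten theory is the mirror theorem of \cite{CFK,Webb}.

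\subsection{Overview of the main results}

Cohomology is taken with rational coefficients. We begin with the statement that we generalise.

\begin{theorem}[Gorbounov-Korff]\label{thm:GK}
The coefficients $E_l,H_l$ of the transfer matrices of osculating and vicious walkers generate an algebra isomorphic to $QH_T^*(\Gr_{n,N})$. For $\lambda$ inside the $n\times(N-n)$ box, the class of the Schur polynomial $s_\lambda$ has the pre-image $\det(E_{\lambda'_a-a+b})$.
\end{theorem}

In \cite[Thm 1.2]{GK} the second part is stated for the equivariant Schubert classes. The two forms are equivalent by the triangular expansion of factorial Schur polynomials into ordinary ones.

\subsubsection{Quiver flag varieties}
Let $Q$ be a finite quiver with vertices $1,\dots,r$ whose arrows $e:i\to j$ satisfy $i<j$. Multiple arrows are allowed. Fix a framing $N\in\mathbb N^r$. For $n\in\mathbb N^r$ let $X_n$ be the moduli space of tuples of vector spaces $V_i$ of dimension $n_i$ with surjections
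\[
W_i:=\mathbb C^{N_i}\oplus\bigoplus_{e:j\to i}V_j\longrightarrow V_i .
\]
It is a tower of Grassmann bundles, and $V_i$ also denotes the tautological bundle. Set
\[
k_i=N_i+\sum_{e:j\to i}n_j-n_i,\qquad \nu_i=N_i+\sum_{e:j\to i}n_j-\sum_{e:i\to j}n_j .
\]
The variety $X_n$ is non-empty precisely when all $k_i\ge0$, which we assume in the theorems below. Its first Chern class is $\sum\nu_ic_1(V_i)$. We say that $X_n$ is in the \emph{Fano range} if all $\nu_i>0$. This covers the partial flag varieties, and any given $Q$ and $n$ once $N$ is large.

The torus $T$ acts on $\mathbb C^{N_i}$ with weights $t_{il}$ and twists the summand of $W_i$ labelled by $e$ with a weight $m_e$. Put $\Lambda=\mathbb Q[t_{il},m_e]$ and $\cV_n=H_T^*(X_n)$. Then $QH^*_T(X_n)=(\cV_n\qq,\star)$, where $q_i$ records the degree of $V_i$ on a curve.

Let $x_i$ be the set of Chern roots of $V_i$, and let $\cH_n$ be the ring of polynomials over $\Lambda$ in $x=(x_1,\dots,x_r)$ which are symmetric in each $x_i$. Let $\cU_n\subset\cH_n$ be the span of the products
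\[
s_\lambda=s_{\lambda^1}(x_1)\cdots s_{\lambda^r}(x_r),\qquad \lambda^i\subset n_i\times k_i .
\]
The classes $\sigma_\lambda$ of the $s_\lambda$ form a basis of $\cV_n$, and \emph{we identify $\cU_n$ with $\cV_n$}.

\subsubsection{Transfer matrices}
Define $p_i(u)=\prod_{v\in x_i}(u-v)$ and
\[
a_i(u)=\prod_{l=1}^{N_i}(u-t_{il})\prod_{e:j\to i}p_j(u-m_e),\qquad
b_i(u)=\prod_{e:i\to j}(-1)^{n_j}p_j(u+m_e).
\]
A \emph{twist} is an element $\theta\in\cH_n\qq$ which vanishes at $q=0$. By Lagrange interpolation there is a unique $\theta_i(u)\in\cH_n\qq[u]$ of degree less than $n_i$ with $\theta_i(v)=\partial\theta/\partial v$ for $v\in x_i$. Set
\begin{equation}\label{w}
w_i(u)=a_i(u)+(-1)^{n_i}q_i\,e^{\theta_i(u)}\,b_i(u).
\end{equation}
In Definition \ref{def:T} we attach to each $F\in\cH_n\qq$ an explicit operator $\tr[F]$ on $\cV_n\qq$, its \emph{transfer matrix}. We write
\[
E_{i,l}=\tr[e_l(x_i)],\qquad E_i(u)=\tr[p_i(u)],\qquad H_i(u)=\tr[h_i(u)],
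\]
where $e_l$ is the elementary symmetric polynomial and $h_i$ is the quotient in the division with remainder of $w_i$ by $p_i$.

\begin{theorem}\label{thm:A}
For every quiver flag variety $X_n$ there is a twist $\theta$, equal to $0$ in the Fano range, with the following properties.
\begin{itemize}
\item[(i)] The transfer matrices commute. They form a $\Lambda\qq$-algebra $\mathbb P_n$ which is generated by the $E_{i,l}$ and has the defining relations
\begin{equation}\label{QQ}
E_i(u)H_i(u)=\tr[w_i(u)],\qquad i=1,\dots,r .
\end{equation}
\item[(ii)] There is an algebra homomorphism $\kappa:\cH_n\qq\to QH_T^*(X_n)$, equal to the classical one at $q=0$, such that $\tr[F]\mapsto\kappa(F)$ is an isomorphism $\mathbb P_n\to QH_T^*(X_n)$. For $g\in\cU_n$ one has $\kappa(\tr[F]g)=\kappa(F)\star\kappa(g)$.
\end{itemize}
In the Fano range all power series involved are polynomials in $q$.
\end{theorem}

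For the quiver with one vertex (\ref{QQ}) reads $E(u)H(u)=\prod_l(u-t_l)+(-1)^nq$, which is the functional relation of \cite{GK}.

\subsubsection{Determinants and Dynkin quivers}
The Euler form of $Q$ is
\[
\chi(\beta,\gamma)=\sum_i\beta_i\gamma_i-\sum_{e:i\to j}\beta_i\gamma_j .
\]
The quadratic form $\chi(\beta)=\chi(\beta,\beta)$ is positive definite precisely when $Q$ is \emph{Dynkin}, that is, when its underlying graph is a union of ADE diagrams. Put
\[
S_\lambda=\prod_{i=1}^r\det\big(E_{i,(\lambda^i)'_a-a+b}\big)_{1\le a,b\le k_i}.
\]

\begin{theorem}\label{thm:B}
If $Q$ is Dynkin and $X_n$ is in the Fano range, then $\tr[F]$ is the operator of quantum multiplication by $\kappa(F)$, and
\begin{equation}\label{giambelli}
\sigma_\lambda\star\gamma=S_\lambda\gamma\qquad\text{for all }\lambda\text{ and all }\gamma\in\cV_n .
\end{equation}
If $Q$ is not Dynkin, then there are $n,N$ in the Fano range and a $\lambda$ such that the isomorphism of Theorem \ref{thm:A} maps each $E_{i,l}$ to $c_l(V_i)$, but maps $S_\lambda$ to $\sigma_\lambda+cq^n$ with $c>0$.
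\end{theorem}

The corrected pre-images for an arbitrary quiver are given in Proposition \ref{prop:corr}.

\subsubsection{Quantum Chevalley and Pieri rules}
The variety of pairs consisting of a framed representation and a quotient of it is a correspondence between $X_n$ and $X_{n-\beta}$. It defines push-pull operators $B_\beta:\cV_{n-\beta}\to\cV_n$ and $C_\beta:\cV_n\to\cV_{n-\beta}$, which we take to be zero unless $0\le\beta\le n$. For Dynkin $Q$ identify $\mathbb Z^r$ with the root lattice. Let $\Phi^+$ be the set of positive roots, $\omega_i$ the fundamental weights and $\mathsf W$ the Weyl group.

\begin{theorem}\label{thm:C}
Let $Q$ be Dynkin, $X_n$ in the Fano range and $k_i>0$. Then
\begin{equation}\label{chevalley}
c_1(V_i)\star\gamma=c_1(V_i)\,\gamma+\sum_{\beta\in\Phi^+}\beta_i\,q^\beta B_\beta C_\beta\gamma .
\end{equation}
If $\omega_i$ is minuscule, then for every $l$
\begin{equation}\label{pieri}
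c_l(V_i)\star\gamma=\sum_{\beta\,:\ \omega_i-\beta\in\mathsf W\omega_i}q^\beta B_\beta\big(c_{l-\beta_i}(V_i)\,C_\beta\gamma\big).
\end{equation}
\end{theorem}

The sum (\ref{pieri}) has one term for each weight of the fundamental representation. For the Grassmannian there are two, and one recovers the trace $E_l=A'_l+qD'_l$ of \cite{GK}.

\subsection{Structure of the article}
\begin{description}
\item[Section 2] We define the Hecke operators, show that they yield solutions of the five-vertex Yang-Baxter relation, and construct the transfer matrices.
\item[Section 3] We introduce the Bethe ansatz equations and prove that the transfer matrices commute. This part is algebraic and applies to any twist.
\item[Section 4] We compare $\mathbb P_n$ with quantum cohomology and complete the proofs of the three theorems.
\end{description}

\section{Yang-Baxter algebras}

We call the variables in $x_i$ the variables of \emph{colour} $i$. A coloured set $\xi$ has size $\beta\in\mathbb N^r$ if $|\xi_i|=\beta_i$, and $\beta!=\prod\beta_i!$. For coloured sets $\xi,y$ define
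\begin{gather*}
A(\xi,y)=\prod_{e:i\to j}\ \prod_{v\in\xi_i,\,v'\in y_j}(v'-v-m_e),\qquad
\Delta(\xi,y)=\prod_i\ \prod_{v\in\xi_i,\,v'\in y_i}(v'-v),\\
P(y)=\prod_{i,l}\prod_{v'\in y_i}(v'-t_{il}),\qquad
D(y)=\prod_i\prod_{\substack{v,v'\in y_i\\ v\ne v'}}(v'-v),\qquad
\zeta=A/\Delta .
\end{gather*}
If $\xi,y$ have sizes $\beta,\gamma$, then $\zeta(\xi,y)$ is homogeneous of degree $-\chi(\beta,\gamma)$. We write $\Res_\xi$ for the coefficient of $\prod_{v\in\xi}v^{-1}$. Under a residue, a factor of $A$, $\Delta$ or $P$ in a denominator is always expanded in inverse powers of the variable called $v'$ above. Products of these expansions make sense because $Q$ has no oriented cycles.

\subsection{Grassmann bundles}
For a bundle $W$ let $c(W,u)$ be the monic polynomial whose zeros are its Chern roots. Consider the bundle $\varpi:Y'\to Y$ of rank $b$ quotients of a bundle $W$ of rank $b+k$. Let $\eta$ be the Chern roots of the quotient and $K$ the kernel. Recall that $H_T^*(Y')$ is generated over $H_T^*(Y)$ by the symmetric polynomials in $\eta$, subject to the relation that $\prod_{v\in\eta}(u-v)$ divides $c(W,u)$. The $s_\mu(\eta)$ with $\mu\subset b\times k$ form a basis, and
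\begin{equation}\label{push}
\varpi_*F=\sum_{S}\frac{F(S)}{\prod_{v\in S,\,v'\notin S}(v-v')}
=\frac1{b!}\Res_\eta\frac{F(\eta)D(\eta)}{\prod_{v\in\eta}c(W,v)} ,
\end{equation}
where $S$ runs over the $b$-subsets of the Chern roots of $W$. For $k<0$ all three expressions vanish. If $g$ is symmetric and of degree at most $k$ in each variable, then for $b$ indeterminates $\xi$
\begin{equation}\label{interp}
g(\xi)=\varpi_*\Big(g(\eta)\prod_{v\in\xi}c(K,v)\Big).
\end{equation}
Indeed, treat the Chern roots of $W$ as indeterminates. Both sides are combinations of the $s_\mu(\xi)$ with $\mu\subset b\times k$, and by (\ref{push}) they agree at each $\xi=S$. Such a combination is determined by these values, by localisation on the Grassmannian.

Apply these facts to the tower $X_n$, where $c(W_i,u)=a_i(u)$. We obtain $\cH_n=\cU_n\oplus J_0$, where the kernel $J_0$ of $\cH_n\to\cV_n$ is generated by the coefficients of the remainders of $a_i$ modulo $p_i$. Moreover,
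\begin{equation}\label{int}
\int_{X_n}F=\frac1{n!}\Res_x\frac{F(x)D(x)}{P(x)A(x,x)} ,
\end{equation}
and this remains true when $X_n$ is empty.

\subsection{Hecke correspondences}
For $0\le\beta\le n$ let $Z_\beta\subset X_n\times X_{n-\beta}$ parametrise surjections $V\to V''$ of framed representations, and let $V'$ be the kernel. Denote the projections to $X_n$ and $X_{n-\beta}$ by $\pi$ and $\pi'$. For $h\in\cH_\beta$ define
\[
B_\beta[h]=\pi_*\,h(V')\,\pi'^*,\qquad C_\beta[h]=\pi'_*\,h(V')\,\pi^* .
\]
Thus $B_\beta=B_\beta[1]$ and $C_\beta=C_\beta[1]$. The operators $B_\beta[h]$ and $C_\beta[h]$ are adjoint for the Poincar\'e pairings. Together with the cup products by tautological classes they generate a convolution algebra acting on $\bigoplus_n\cV_n$. As in \cite{GKS}, this algebra plays the role of the Yang-Baxter algebra.

\begin{lemma}
Let $F(\xi,y)\in\cH_\beta\otimes_\Lambda\cH_{n-\beta}$, evaluated on the Chern roots of $V'$ and $V''$. Then
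\begin{align}
\pi_*F&=\sum_{x=\xi\sqcup y}\zeta(\xi,y)F(\xi,y),\label{B}\\
\pi'_*F&=\frac1{\beta!}\Res_\xi\frac{F(\xi,y)D(\xi)}{P(\xi)\zeta(y,\xi)A(\xi,\xi)} .\label{C}
\end{align}
Furthermore, for $g\in\cU_n$ and indeterminates $\xi$ of size $\beta$ we have on $X_{n-\beta}$
\begin{equation}\label{repro}
\frac{g(\xi,y)}{P(\xi)\zeta(y,\xi)}=C_\beta[\zeta(\,\cdot\,,\xi)]\,g .
\end{equation}
\end{lemma}

\begin{proof}
The map $\pi'$ is a tower of Grassmann bundles. Once the $V_j$ with $j<i$ are chosen, $V'_i$ is any rank $\beta_i$ quotient of $\ker(W_i\to V''_i)$. The kernel of this quotient is $K_i=\ker(W_i\to V_i)$, of rank $k_i$. Hence (\ref{push}) gives (\ref{C}).

In particular $Z_\beta$ is smooth. Since $\dim X_n=N\cdot n-\chi(n)$, its dimension is
\[
\dim X_{n-\beta}+k\cdot\beta=\dim X_n+\chi(\beta,n-\beta).
\]
On the other hand, $Z_\beta$ is the zero scheme of a section of $\bigoplus_{e:i\to j}\Hom(V'_i,V''_j)$ on the bundle of tuples of subspaces $V'_i\subset V_i$ over $X_n$. It has the expected dimension, so its class is $A(\xi,y)$. Now (\ref{B}) follows from the first equality in (\ref{push}).

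Let $\eta$ be the Chern roots of $V'$. Applying (\ref{interp}) for $i=r,\dots,1$ gives
\[
g(\xi,y)=\pi'_*\Big(g(\eta,y)\prod_i\prod_{v\in\xi_i}c(K_i,v)\Big).
\]
By the Whitney formula the product equals $P(\xi)\zeta(y,\xi)\zeta(\eta,\xi)$, which proves (\ref{repro}).
\end{proof}

The proof shows that (\ref{repro}) holds when expanded in inverse powers of $\xi$. It holds equally after the shift $\xi\mapsto\xi+z$ of all variables in $\xi$, when expanded in $z^{-1}$.

\subsection{Monodromy matrices}
Fix a vertex $i$ and all $n_j$ with $j\ne i$. The number $\nu_i$ does not depend on $n_i$. Let $B,C$ be the operators $B_{\alpha_i},C_{\alpha_i}$ on $\bigoplus_{n_i}\cV_n$, where $\alpha_i$ is the $i$th unit vector, and let $p(u)$ be the cup product with $p_i(u)$. Define
\[
M(u)=\begin{pmatrix}p(u)&p(u)C\\ Bp(u)&Bp(u)C\end{pmatrix},\qquad
\check R(u)=\begin{pmatrix}1&0&0&0\\0&1&u&0\\0&0&1&0\\0&0&0&1\end{pmatrix}.
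\]
For the Grassmannian, $M$ is the monodromy matrix of osculating walkers \cite[Sec.~3.6]{GK} in a different normalisation. The next statement explains our terminology and is not needed for the main theorems.

\begin{proposition}\label{prop:RTT}
If $\nu_i\ge2$, then
\[
\check R(u'-u)\,\big(M(u)\otimes M(u')\big)=\big(M(u')\otimes M(u)\big)\,\check R(u'-u).
\]
\end{proposition}

\begin{proof}
For $v,v'$ of colour $i$ we have $\zeta(v,v')+\zeta(v',v)=0$. Thus $B^2=0$ by (\ref{B}), and $C^2=0$ by adjointness. From (\ref{B}) and (\ref{C}),
\[
CBg=g(x)\Res_v\frac{\zeta(v,x)}{P(v)\zeta(x,v)}
+\sum_{v'\in x_i}\zeta(v',x\setminus v')\Res_v\frac{g(v,x\setminus v')}{P(v)\zeta(x\setminus v',v)} .
\]
The first fraction has degree $-\nu_i\le-2$ in $v$, and the sum is $BCg$. So $CB=BC$.

Put $B(u)=B_{\alpha_i}[u-v]$ and $C(u)=C_{\alpha_i}[u-v]$. Then $p(u)B=B(u)p(u)$ and $Cp(u)=p(u)C(u)$, whence
\[
M(u)\otimes M(u')=\mathbf b(u)\,p(u)p(u')\,\mathbf c(u')
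\]
with the column $\mathbf b(u)=(1,B(u),B,BB(0))^t$ and the row $\mathbf c(u)=(1,C,C(u),C(0)C)$. It remains to note that $\check R(u'-u)\mathbf b(u)=\mathbf b(u')$ and $\mathbf c(u)\check R(u'-u)=\mathbf c(u')$.
\end{proof}

\subsection{Transfer matrices}
Fix $n$ and a twist $\theta$. We regard $1/w_i$ as a power series in $q$ with constant term $1/a_i$. Let $\xi,\eta,\eta'$ have size $\beta$, let $y$ have size $n-\beta$, and substitute $x=\xi\sqcup y$ in $a_i,\theta_i,w_i$. For $F\in\cH_n\qq$ put
\begin{equation}\label{K}
K_\beta[F](\eta,y,\eta')=\frac1{\beta!}\Res_\xi\Bigg(F(\xi,y)\,\frac{D(\xi)\zeta(\eta,\xi)\zeta(\eta',\xi)}{A(\xi,\xi)}\prod_i\prod_{v\in\xi_i}\frac{e^{\theta_i(v)}a_i(v)}{w_i(v)}\Bigg).
\end{equation}
The coefficient of each power of $q$ is a polynomial which is symmetric in each colour of $\eta$, of $y$ and of $\eta'$.

\begin{definition}\label{def:T}
Write $K_\beta[F]=\sum h(\eta)\phi(y)h'(\eta')$ and set
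\begin{equation}\label{G}
G[F]=\sum_{0\le\beta\le n}q^\beta\sum B_\beta[h]\;\phi\;C_\beta[h'],\qquad \tr[F]=G[1]^{-1}G[F].
\end{equation}
Here $\phi$ acts on $\cV_{n-\beta}$ by cup product.
\end{definition}

The term $\beta=0$ of $G[F]$ is the cup product with $F$, so $G[1]$ is invertible.

\begin{lemma}\label{lem:G1}
Let $X_n$ be in the Fano range and $\theta=0$. Then $\tr[F]$ is polynomial in $q$ for $F\in\cH_n$. If $Q$ is Dynkin, then $G[1]=1$.
\end{lemma}

\begin{proof}
Give $q_i$ the degree $\nu_i>0$. Then $w_i$ is homogeneous of the same degree as $a_i$. For homogeneous $F$ the kernel $K_\beta[F]$ is homogeneous of degree $\deg F-\chi(\beta)$, and $\tr[F]$ is homogeneous of degree $\deg F$. Hence both are polynomial in $q$. For Dynkin $Q$ and $\beta\ne0$ the polynomial $K_\beta[1]$ has negative degree and so vanishes.
\end{proof}

\begin{remark}
In the same way $K_\beta[p_i(u)]$ is $\prod_{v\in y_i}(u-v)$ times a polynomial of degree $\beta_i-\chi(\beta)$. For Dynkin $Q$ only the finitely many $\beta$ with $\chi(\beta)\le\beta_i$ therefore contribute to $E_i(u)$, whatever $n$ and $N$ in the Fano range. This applies at every vertex, including those of $E_8$.
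\end{remark}

\section{The Bethe ansatz}

In this section $Q$ and the twist $\theta$ are arbitrary.

\subsection{The Bethe ansatz equations}
The Bethe ansatz equations are
\begin{equation}\label{BAE}
w_i(v)=0,\qquad v\in x_i,\quad i=1,\dots,r .
\end{equation}
Let $\mathfrak w\subset\Lambda[x]\qq$ be the ideal which they generate, and let $\mathfrak a$ be the ideal generated by the $a_i(v)$ with $v\in x_i$. The symmetric form of (\ref{BAE}) is the ideal $J\subset\cH_n\qq$ generated by the coefficients of the remainders of $w_i$ modulo $p_i$. Denote by $\delta$ the product of the Vandermonde determinants of the $x_i$, so that $D(x)=\pm\delta^2$. We deform (\ref{int}) into a residue of Vafa-Intriligator type \cite{Intriligator},
\[
\langle F\rangle=\frac1{n!}\Res_x\frac{F(x)D(x)}{\prod_i\prod_{v\in x_i}w_i(v)} .
\]

\begin{lemma}\label{lem:J}
{\rm(i)} $\cH_n\qq=\cU_n\qq+J$.
{\rm(ii)} If $F\in J$, then $\delta F\in\mathfrak w$ and $\langle F\rangle=0$.
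{\rm(iii)} If $F\in\cH_n$ and $\delta F\in\mathfrak a$, then $F\in J_0$.
\end{lemma}

\begin{proof}
The finitely many generators of $J$ reduce to those of $J_0$ at $q=0$. So (i) follows order by order in $q$ from $\cH_n=\cU_n\oplus J_0$.

The remainder of $w_i$ modulo $p_i$ is the Lagrange polynomial with the values $w_i(v)$ at $v\in x_i$. Hence $\delta J\subset\mathfrak w$. If the numerator in $\langle F\rangle$ is a multiple of one $w_i(v)$, that factor cancels. The remaining expansions contain no negative power of $v$, so the residue is zero. This proves (ii). The same argument at $q=0$ shows in (iii) that $\int_{X_n}FF'=0$ for all $F'\in\cH_n$, and Poincar\'e duality gives $F\in J_0$.
\end{proof}

\subsection{Matrix elements of the transfer matrices}

\begin{proposition}\label{prop:fact}
For $g,g'\in\cU_n$ and $F\in\cH_n\qq$ we have
\[
\int_{X_n}g\cdot G[F]g'=\langle g\,F\,g'\rangle .
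\]
\end{proposition}

\begin{proof}
For each $v\in x_i$ insert into $\langle gFg'\rangle$ the identity
\[
\frac1{w_i(v)}=\frac1{a_i(v)}+(-1)^{n_i-1}q_i\,\frac{b_i(v)}{a_i(v)^2}\cdot\frac{e^{\theta_i(v)}a_i(v)}{w_i(v)}
\]
and multiply out. Let $\xi$, of size $\beta$, be the set of variables for which the second summand is taken, and let $y$ be its complement. By symmetry all subsets of size $\beta$ contribute equally, so $1/n!$ becomes $1/(\beta!\,(n-\beta)!)$. We have
\begin{gather*}
\prod_{v\in y}a(v)=P(y)A(y,y)A(\xi,y),\qquad \prod_{v\in\xi}a(v)=P(\xi)A(y,\xi)A(\xi,\xi),\\
\prod_{v\in\xi}b(v)=A(\xi,y)A(\xi,\xi),\qquad
D(x)=(-1)^{\sum\beta_i(n_i-\beta_i)}D(y)D(\xi)\Delta(y,\xi)^2,
\end{gather*}
where $a,b$ stand for $a_i,b_i$ according to the colour of $v$. The factor $A(\xi,y)$ cancels. So do the signs, since $\beta_i(n_i-1)+\beta_i(n_i-\beta_i)$ is even. The integrand becomes
\[
q^\beta\frac{D(y)}{P(y)A(y,y)}\cdot\frac{g(\xi,y)}{P(\xi)\zeta(y,\xi)}\cdot\frac{g'(\xi,y)}{P(\xi)\zeta(y,\xi)}\cdot\frac{F(\xi,y)D(\xi)}{A(\xi,\xi)}\prod_i\prod_{v\in\xi_i}\frac{e^{\theta_i(v)}a_i(v)}{w_i(v)} .
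\]
Apart from the first fraction, this is a series in $\xi$ and $q$ whose coefficients are polynomials in $y$. By (\ref{int}) the residue in $y$ is therefore integration over $X_{n-\beta}$. Under this integral we may apply (\ref{repro}) to the second and third fractions. The residue in $\xi$ then produces the kernel (\ref{K}), and in the notation of Definition \ref{def:T}
\[
\langle gFg'\rangle=\sum_\beta q^\beta\sum\int_{X_{n-\beta}}\big(C_\beta[h]g\big)\,\phi\,\big(C_\beta[h']g'\big).
\]
The assertion follows because $B_\beta[h]$ is adjoint to $C_\beta[h]$.
\end{proof}

\begin{theorem}[Integrability]\label{thm:int}
We have $\cH_n\qq=\cU_n\qq\oplus J$, and $\tr[F]g\equiv Fg$ modulo $J$ for $g\in\cU_n\qq$. The map $F\mapsto\tr[F]$ is an algebra homomorphism with kernel $J$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:J}(i) there is a $g''\in\cU_n\qq$ with $Fg\equiv g''$ modulo $J$. For any $g'\in\cU_n$, Lemma \ref{lem:J}(ii) and Proposition \ref{prop:fact} give
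\[
\int_{X_n} g'\cdot G[F]g=\langle g'Fg\rangle=\langle g'g''\rangle=\int_{X_n} g'\cdot G[1]g'' .
\]
Hence $g''=\tr[F]g$. In particular $g''$ is unique, so the sum is direct. Thus $\tr[F]$ is multiplication by $F$ on the ring $\cH_n\qq/J\cong\cU_n\qq$.
\end{proof}

This proves part (i) of Theorem \ref{thm:A} for every twist. Indeed, the relations (\ref{QQ}) say that the generators of $J$ vanish. The dual Jacobi-Trudi formula gives $\tr[s_\lambda]=S_\lambda$, and these operators form a basis of $\mathbb P_n$ over $\Lambda\qq$.

\section{Construction of $QH_T^*(X_n)$}

\subsection{The mirror theorem}
The variety $X_n$ is the GIT quotient by $\prod GL(n_i)$ of a vector space whose weights $\rho$ are the linear factors of $P(x)A(x,x)$. Its $T$-fixed points are isolated, because the weights of $W_i$ at a fixed point belong to distinct framed paths in $Q$ and are therefore distinct.

Let $\bd=(d_v)_{v\in x}$ be a tuple of non-negative integers, and let $|\bd|\in\mathbb N^r$ list its sums over the colours. Define $\rho(\bd)$ by $\rho(x+z\bd)=\rho+z\rho(\bd)$. With $\tilde q_i=(-1)^{n_i-1}q_i$ set
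\[
\Gamma_\bd=\prod_\rho\frac{\prod_{l\le0}(\rho+lz)}{\prod_{l\le\rho(\bd)}(\rho+lz)},\qquad
\Sigma(\psi)=\sum_\bd\tilde q^{\,|\bd|}\,\psi(x+z\bd)\,\Gamma_\bd ,
\]
expanded in $z^{-1}$. The operation $\Sigma$ commutes with permutations within each colour. Let $\mathbf t$ be a general element of $\cH_n$, whose coordinates in a basis are formal variables. The series $I(\mathbf t)=\delta^{-1}\Sigma(\delta e^{\mathbf t/z})$ then has coefficients in $\cH_n$, which we map to $\cV_n$.

Let $L(\tau)$ be Givental's operator of genus zero two-point descendant invariants of $X_n$, and $\star_\tau$ the big quantum product. We use only the standard properties
\[
L(\tau)=1+O(z^{-1}),\qquad L(\tau)1=1+\tau z^{-1}+O(z^{-2}),\qquad z\partial_\gamma L=L\circ(\gamma\,\star_\tau),
\]
and the fact that $\star_\tau=\star$ if $\tau$ is a multiple of the unit.

\begin{theorem}[Ciocan-Fontanine and Kim \cite{CFK}, Webb \cite{Webb}]\label{thm:mirror}
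There are power series $\tau(\mathbf t)$ and $\Upsilon(\mathbf t)$ in $q$ and $\mathbf t$, with coefficients in $\cV_n$ and $\cV_n[z]$ respectively, such that
\begin{equation}\label{mirror}
I(\mathbf t)=L(\tau(\mathbf t))\,\Upsilon(\mathbf t).
\end{equation}
At $q=0$ they reduce to the class of $\mathbf t$ and to $1$.
\end{theorem}

This is the mirror theorem for the big $I$-function of a quotient with isolated fixed points \cite{CFK}, combined with the abelianisation formula for that function \cite{Webb}. In these references the equivariant parameters are inverted. As $I$ and $L$ are polynomial in them and (\ref{mirror}) determines $\tau$ and $\Upsilon$ order by order, no such denominators occur.

We can now choose the twist. Suppose first that $X_n$ is in the Fano range, and take $\theta=0$. The series $I(0)$ is homogeneous of degree $0$ when $\deg z=1$ and $\deg q_i=\nu_i$. So $I(0)=1+cz^{-1}+O(z^{-2})$ with a scalar $c$. As $\Upsilon$ is polynomial in $z$, it follows that $\Upsilon(0)=1$ and $\tau(0)=c$.

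Outside the Fano range let $\theta\in\cU_n\qq$ be the solution of $\tau(\theta)=0$. It exists and is unique by recursion in $q$, since $\tau$ restricted to $\cU_n$ is the identity at $q=0$. In both cases $\star_{\tau(\theta)}=\star$.

\subsection{Canonical isomorphisms}
For $F\in\cH_n$ let $\partial_F$ be the derivative in the direction $F$. Put
\[
\kappa(F)=\partial_F\tau|_{\mathbf t=\theta},\qquad
I_F=z\partial_FI|_{\mathbf t=\theta}=\delta^{-1}\Sigma(\delta Fe^{\theta/z}),\qquad
\Upsilon_F=L(\tau(\theta))^{-1}I_F .
\]
We extend $\kappa$ linearly in $q$, and $I_F,\Upsilon_F$ linearly in $q$ and $z$. The map $\kappa$ is a form of the quantum Kirwan map; compare \cite{Woodward}.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Part (i) was shown in Section 3, and polynomiality in the Fano range follows from homogeneity as in Lemma \ref{lem:G1}. We prove (ii).

By the differential equation for $L$ we have
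\[
z\partial_F\circ L(\tau)=L(\tau)\circ(z\partial_F+\partial_F\tau\,\star_\tau).
\]
Moreover $I_1=I(\theta)$ and $z\partial_{FF'}I=z\partial_F\,z\partial_{F'}I$. Hence $\Upsilon_F$ has coefficients in $\cV_n[z]$, and at $z=0$
\begin{equation}\label{ups}
\Upsilon_F=\kappa(F)\star\Upsilon_1,\qquad \Upsilon_{FF'}=\kappa(F)\star\kappa(F')\star\Upsilon_1 .
\end{equation}
Since $\Upsilon_1|_{z=0}$ is invertible, $\kappa$ is an algebra homomorphism. At $q=0$ it is the classical one, so its restriction to $\cU_n\qq$ is bijective. In view of Theorem \ref{thm:int} it remains to show that $\kappa(J)=0$.

Fix $v\in x_i$ and let $\mathbf e$ be the corresponding unit vector. The factors of $a_i(v)$ are the weights with $\rho(\mathbf e)=1$, and those of $b_i(v)$ are the weights with $\rho(\mathbf e)=-1$. Therefore
\[
a_i(v)\big|_{x+z(\bd+\mathbf e)}\,\Gamma_{\bd+\mathbf e}=b_i(v)\big|_{x+z\bd}\,\Gamma_\bd .
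\]
If $d_v=0$, then $\rho(\bd)\le0$ for every factor $\rho$ of $a_i(v)$, and so $a_i(v)|_{x+z\bd}\,\Gamma_\bd$ is divisible by $a_i(v)$. Shifting the summation index, we get for any $\psi$
\[
\Sigma\big(a_i(v)\psi\big)\equiv\tilde q_i\,\Sigma\big(b_i(v)\,\psi(x+z\mathbf e)\big)\pmod{\mathfrak a}.
\]
Take $\psi=\phi\,e^{\theta/z}$ with $\phi\in\Lambda[x]\qq$. Then $\psi(x+z\mathbf e)=(\phi\,e^{\theta_i(v)}+z\phi')e^{\theta/z}$ for some $\phi'\in\Lambda[x,z]\qq$. Thus
\[
\Sigma\big(w_i(v)\phi\,e^{\theta/z}\big)\equiv z\,\Sigma\big(\tilde q_ib_i(v)\phi'e^{\theta/z}\big)\pmod{\mathfrak a}.
\]

Now let $F\in J$. By Lemma \ref{lem:J}(ii) we obtain $\Sigma(\delta Fe^{\theta/z})\equiv z\Sigma(\phi''e^{\theta/z})$ modulo $\mathfrak a$ with $\phi''\in\Lambda[x,z]\qq$. After antisymmetrising we may assume that $\phi''=\delta F'$ with $F'$ symmetric. Lemma \ref{lem:J}(iii) then gives $I_F=zI_{F'}$ in cohomology. So $\Upsilon_F$ vanishes at $z=0$, and $\kappa(F)=0$ by (\ref{ups}).
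\end{proof}

\subsection{The determinant formula}
From now on $X_n$ is in the Fano range, so that $\theta=0$ and $\Upsilon_1=1$. Since $L=1+O(z^{-1})$, formula (\ref{ups}) has the following consequence for $F\in\cH_n[z,q]$ and $\gamma\in\cV_n[q]$:
\begin{equation}\label{criterion}
I_F=\gamma+O(z^{-1})\quad\Longrightarrow\quad\kappa(F|_{z=0})=\gamma .
\end{equation}
Write $I_F=\sum_{0\le\beta\le n}I_F^\beta$, where $I^\beta_F$ collects the tuples $\bd$ whose support $\{v:d_v>0\}$ has size $\beta$. The next lemma shows that the growth of these terms is controlled by the Euler form.

\begin{lemma}\label{lem:asym}
Let $g\in\cU_n$ and $F\in\cH_n$. For $\xi$ of size $\beta$, suppose that $F(\xi,y)$ has total degree at most $m$ in $\xi$. Let $F_\beta(y)$ be the coefficient of $z^m$ in $F(\xi+z,y)$. Then
\[
I^\beta_{Fg}=z^{m-\chi(\beta)}\Big(q^\beta B_\beta\big(F_\beta\,C_\beta g\big)+O(z^{-1})\Big).
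\]
\end{lemma}

\begin{proof}
We consider the coefficient of $q^d$, where necessarily $d\ge\beta$.

For $d=\beta$ the tuple $\bd$ is the indicator function of a subset $\xi\subset x$ of size $\beta$, with complement $y$. For this tuple
\[
\Gamma_\bd=\frac{A(\xi,y)}{P(\xi+z)A(y,\xi+z)},\qquad
\tilde q^{\,\beta}\frac{\delta(x+z\bd)}{\delta(x)}=q^\beta\frac{\Delta(y,\xi+z)}{\Delta(\xi,y)} .
\]
By (\ref{B}) the coefficient of $q^\beta$ is therefore
\begin{equation}\label{lead}
\pi_*\Big(F(\xi+z,y)\,\frac{g(\xi+z,y)}{P(\xi+z)\zeta(y,\xi+z)}\Big).
\end{equation}
As $\zeta(\eta,\xi+z)=z^{-\chi(\beta)}(1+O(z^{-1}))$, formula (\ref{repro}) shows that the fraction equals $z^{-\chi(\beta)}(C_\beta g+O(z^{-1}))$. This gives the stated leading term.

Now let $d\ne\beta$. The polynomial $(Fg)(\xi,y)$ is a sum of products $h(\xi)\phi(y)$ of symmetric polynomials in which $h$ is homogeneous of degree at most $m+k\cdot\beta$. For such an $h$ consider
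\[
\Psi(\xi,y)=\zeta(\xi,y)^{-1}\sum_\bd h(\xi+z\bd)\,\frac{\delta(x+z\bd)}{\delta(x)}\,\Gamma_\bd ,
\]
summed over the $\bd$ with support $\xi$ and $|\bd|=d$. By (\ref{B}) the coefficient of $q^d$ is a sum of terms $\pm\pi_*(\Psi\phi)$.

We claim that the coefficients of $\Psi$, as a series in $z^{-1}$, are polynomials. Each $\Gamma_\bd$ is divisible by $A(\xi,y)$, because $\rho(\bd)<0$ for every factor $\rho$ of $A(\xi,y)$. It remains to account for the factors of $\delta(x)$. Those within $y$ cancel against $\delta(x+z\bd)$. Those between $\xi$ and $y$ cancel against the factor $\Delta(\xi,y)$ of $\zeta(\xi,y)^{-1}$. Those within $\xi$ divide the sum of the numerators, which is antisymmetric in each colour of $\xi$. This proves the claim.

The series $\Psi$ is homogeneous, so the claim implies that its degree in $z$ is at most its total degree. Since $\deg\Gamma_\bd=-\nu\cdot d$, the latter is at most
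\[
m+k\cdot\beta-\nu\cdot d+\chi(\beta,n-\beta)=m-\chi(\beta)-\nu\cdot(d-\beta).
\]
Here we used $k\cdot\beta+\chi(\beta,n)=\nu\cdot\beta$. As $\nu\cdot(d-\beta)>0$, these terms belong to the error.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $Q$ be Dynkin and $g\in\cU_n$. Lemma \ref{lem:asym} with $F=1$ and $m=0$ gives $I_g=g+O(z^{-1})$. Hence $\kappa(g)=g$ by (\ref{criterion}). Theorem \ref{thm:A}(ii) now reads $\tr[F]g=\kappa(F)\star g$, and the choice $F=s_\lambda$ gives (\ref{giambelli}).

Suppose that $Q$ is not Dynkin. Then $\chi$ is non-positive on some non-zero integer vector, and hence on the vector of its absolute values. Let $n$ be a minimal non-zero element of $\mathbb N^r$ with $\chi(n)\le0$. Choose $N$ so large that $k_i>0$ and $\nu_i>n_i$ for all $i$. Then $\kappa(e_l(x_i))=c_l(V_i)$ for degree reasons.

Since $k\cdot n=N\cdot n-\chi(n)\ge N\cdot n$, there is a $\lambda$ for which $s_\lambda$ has degree $N\cdot n=\nu\cdot n$. By the minimality of $n$ and Lemma \ref{lem:asym}, we have $I^\beta_{s_\lambda}=O(z^{-1})$ for $\beta\ne0,n$. In $I^n_{s_\lambda}$ the coefficient of $q^d$ with $d\ne n$ is homogeneous of negative degree, and so it is $O(z^{-1})$. By (\ref{lead}) the coefficient of $q^n$ is
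\[
s_\lambda(x+z)/P(x+z)=s_\lambda(1,\dots,1)+O(z^{-1}).
\]
Thus $\kappa(s_\lambda)=\sigma_\lambda+s_\lambda(1,\dots,1)\,q^n$, and $s_\lambda(1,\dots,1)>0$.
\end{proof}

For an arbitrary quiver the corrections are found by the usual Birkhoff factorisation \cite{CG}. Let $[\,\cdot\,]_+$ denote the polynomial part in $z$. Define an operator $\mathsf N$ on $\cU_n[z,q]=\cV_n[z,q]$ by $\mathsf Ng=[I_g]_+-g$.

\begin{proposition}\label{prop:corr}
For any $Q$ and any $X_n$ in the Fano range, the pre-image of $\sigma_\lambda$ in $\mathbb P_n$ is $\tr[g_\lambda|_{z=0}]$, where $g_\lambda$ is the finite sum $\sum_{l\ge0}(-\mathsf N)^ls_\lambda$. If $\chi$ is positive semidefinite, as it is for the extended Dynkin quivers, then $\mathsf N$ acts on $\cV_n[q]$ by
\[
\mathsf N=\sum_{\beta\ne0,\ \chi(\beta)=0}q^\beta B_\beta C_\beta .
\]
\end{proposition}

\begin{proof}
The operator $\mathsf N$ preserves the total degree and raises the order in $q$, so the sum is finite. By construction $[I_{g_\lambda}]_+=\sigma_\lambda$, and (\ref{criterion}) applies. The last formula is Lemma \ref{lem:asym} with $F=1$.
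\end{proof}

\subsection{Quantum Chevalley and Pieri rules}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Represent $\gamma$ by $g\in\cU_n$. Since $k_i>0$, the polynomial $F=e_l(x_i)$ lies in $\cU_n$. As $\kappa$ is the identity on $\cU_n$, we have $c_l(V_i)\star\gamma=\kappa(Fg)$.

For $l=1$ and $\beta\ne0$ apply Lemma \ref{lem:asym} with $m=1$ and $F_\beta=\beta_i$. The exponent $1-\chi(\beta)$ is at most zero, and it is zero precisely when $\beta$ is a root. Now (\ref{criterion}) gives (\ref{chevalley}).

For general $l$ apply the lemma with $m=\beta_i$ and $F_\beta=e_{l-\beta_i}(y_i)$. In the norm with $|\beta|^2=2\chi(\beta)$ the exponent is
\[
\beta_i-\chi(\beta)=\tfrac12\big(|\omega_i|^2-|\omega_i-\beta|^2\big).
\]
If $\omega_i$ is minuscule, the shortest vectors in its coset modulo the root lattice are exactly the elements of $\mathsf W\omega_i$. So the exponent is at most zero, with equality precisely for the $\beta$ in (\ref{pieri}). Another application of (\ref{criterion}) completes the proof.
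\end{proof}

\begin{example}
Take $Q=(1\to2)$, $N=(2,1)$ and $n=(1,1)$, and set the equivariant parameters to zero. Then $X_n$ is the blow-up of $\mathbb P^2$ in a point and $\nu=(1,2)$. The fibre class is $f=c_1(V_1)$, and the exceptional curve $Z_{\alpha_1}$ has the class $\epsilon=c_1(V_2)-c_1(V_1)$. Both $X_{(0,1)}$ and $X_{(0,0)}$ are points, so (\ref{chevalley}) reads
\[
f\star\gamma=f\gamma+q_1\,\epsilon\int_{X_n}\epsilon\gamma+q_1q_2\int_{X_n}\gamma .
\]
This returns the familiar products $f\star f=q_1\epsilon$, $f\star\epsilon=[\mathrm{pt}]-q_1\epsilon$ and $f\star[\mathrm{pt}]=q_1q_2$.
\end{example}

\begin{example}
Let $Q$ be Dynkin, $X_n$ in the Fano range and all $k_i>0$. By the divisor axiom, (\ref{chevalley}) says that the two-point Gromov-Witten invariants of degree $\beta\neq0$ vanish unless $\beta$ is a root, and that for a root they equal
\[
\int_{X_{n-\beta}}C_\beta\gamma\cdot C_\beta\gamma' .
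\]
If $n$ is itself a root, for instance the highest root of $E_8$, then the invariant of degree $n$ with two point insertions is $1$.
\end{example}

\begin{remark}
Two questions remain. Outside the Fano range our twist $\theta$ is given by a recursion, and we do not have a closed formula for it. Furthermore, Proposition \ref{prop:RTT} treats one vertex at a time, and we derived the commutativity of the transfer matrices from Proposition \ref{prop:fact}. We have not constructed a single $R$-matrix for the whole quiver, nor a factorisation of the transfer matrices into local vertex weights. It would be interesting to know for which quivers and framings such a lattice model exists.
\end{remark}

\end{document}
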